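# The exact domain of existence of non-central Wishart and Riesz distributions and of Wishart processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existence problem for non-central Wishart distributions has been solved for real matrices with invertible scale. We solve it for arbitrary scale, on every irreducible symmetric cone, and for vector-valued shape. We also characterize the solvability of the Wishart stochastic differential equation, in finite or infinite dimension, for arbitrary initial value, degenerate noise and operator-valued constant drift. This answers two open problems of Cox, Cuchiero and Khedher.

## 1. Introduction

Let $V$ be a simple Euclidean Jordan algebra of rank $d$, with unit $e$, inner product $\langle x,y\rangle=\operatorname{tr}(xy)$ and Peirce constant $a$ (take $a=1$ if $d=1$). Put $\gamma=a/2$. Let $K$ be the closed cone of squares, $\Omega$ its interior, and $G$ the identity component of the linear automorphism group of $\Omega$. The basic example is the cone of real positive semidefinite $d\times d$ matrices, where $\gamma=1/2$.

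For $\sigma\in K$ and $u\in\Omega$ put
$$\Delta_\sigma(u)=\det(u)\det(u^{-1}+\sigma),\qquad \psi_\sigma(u)=(u^{-1}+\sigma)^{-1}.$$
For real matrices these are $\det(I+\sigma u)$ and $u(I+\sigma u)^{-1}$. Given $p\in\mathbb R$ and $\omega\in K$, the non-central Wishart distribution $\Gamma(p,\omega;\sigma)$ *exists* if
$$\Delta_\sigma(u)^{-p}\,e^{-\langle\omega,\psi_\sigma(u)\rangle},\qquad u\in\Omega,$$
is the Laplace transform of a probability measure on $K$. If $\sigma=0$, this measure is $\delta_\omega$.

### 1.1 Known results

* **Real matrices, invertible $\sigma$.** Extending Peddada and Richards [PR], Mayerhofer [M1, Theorem 1.1] proved that existence forces $p$ into the Gindikin set and $\operatorname{rank}\omega\le 2p+1$. Letac and Massam [LM] and Graczyk, Małecki and Mayerhofer [GMM] obtained the exact condition: $2p\ge d-1$, or $2p$ is an integer and $\operatorname{rank}\omega\le2p$.
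* **Symmetric cones.** Existence for $p\ge\gamma(d-1)$ is in [CKMT]. For invertible $\sigma$, Mayerhofer [M3] proved that the analogue of the exact condition is necessary.
* **Singular scale or vector shape.** Exact criteria are known for $\omega=0$. See [M2] for singular scale, and Gindikin's theorem [G], [FK, Ch. VII] for vector shape. Gaussian constructions of non-central laws with discrete shape vectors appear in [Ka].

### 1.2 New results on distributions

**Theorem 1.** *Let $\sigma,\omega\in K$, $\sigma\ne0$, and $n=\operatorname{rank}(\sigma+\omega)$. Then $\Gamma(p,\omega;\sigma)$ exists if and only if*
$$p\ge\gamma(n-1),\qquad\text{or}\qquad p=\gamma k\ \text{ for an integer }k\ge\operatorname{rank}\omega .$$

Thus the threshold is governed by neither $d$ nor $\operatorname{rank}\sigma$. For example, for real matrices with $\operatorname{rank}\sigma=1$, the central law exists for all $p\ge0$. If $\omega$ is invertible, one needs $p\ge(d-1)/2$.

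Theorem 1 is the constant-shape case of a non-central Gindikin theorem. Fix a Jordan frame $c_1,\dots,c_d$, an element $g\in G$ and $1\le r\le d$. Put
$$\sigma_k=gc_k\quad(k\le r),\qquad \Sigma_k=\sigma_k+\dots+\sigma_r,\qquad \Sigma_{r+1}=0,\qquad\sigma=\Sigma_1 .$$
For real matrices this means $\sigma_k=v_kv_k^\top$ with $v_1,\dots,v_r$ linearly independent. Every nonzero $\sigma\in K$ arises in this way. For $(p_1,\dots,p_r)\in\mathbb R^r$ and $\omega\in K$ define
$$L(u)=\prod_{k=1}^r\left(\frac{\Delta_{\Sigma_{k+1}}(u)}{\Delta_{\Sigma_k}(u)}\right)^{p_k}e^{-\langle\omega,\psi_\sigma(u)\rangle}.\tag{1}$$
Equal shapes $p_k=p$ give the transform of $\Gamma(p,\omega;\sigma)$. The case $\omega=0$, $r=d$ gives the exponentially tilted Riesz distributions.

**Theorem 2.** *Put $n_k=\operatorname{rank}(\omega+\sigma_1+\dots+\sigma_k)$ and define*
$$N_0=\operatorname{rank}\omega,\qquad N_k=\min\big(n_k,\ N_{k-1}+\mathbf 1_{\{p_k>\gamma N_{k-1}\}}\big).\tag{2}$$
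*Then (1) is the Laplace transform of a probability measure on $K$ if and only if*
$$p_k\ge\gamma\min(N_{k-1},\,n_k-1)\qquad(k=1,\dots,r).\tag{3}$$
*In that case $N_r$ is the largest rank of a point in the support.*

For $\omega=0$ and $r=d$, condition (3) describes Gindikin's set. For $\omega\in\Omega$ it describes the orthant $p_k\ge\gamma(d-1)$.

In general the rank of $\omega$ alone does not decide existence. Take real $2\times2$ matrices with $\sigma_k=c_k$, $r=2$ and $\operatorname{rank}\omega=1$. If $\omega$ is a multiple of $c_1$, the condition is $p_1\ge0$, $p_2\ge\frac12$. Otherwise it is $p_1,p_2\ge\frac12$.

### 1.3 New result on processes

Let $H$ be a separable real Hilbert space, of finite or infinite dimension, and let $A$ generate a $C_0$-semigroup $(S_t)$ on $H$. Let $b$ and $Q$ be bounded self-adjoint operators with $Q\ge0$ and $Q\neq0$. Let $x\ge0$ be of trace class. Consider
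$$dX_t=(b+X_tA+A^*X_t)\,dt+\sqrt{X_t}\,dW_t\sqrt Q+\sqrt Q\,dW_t^*\sqrt{X_t},\qquad X_0=x,\tag{4}$$
where $W$ is a cylindrical Brownian motion on the Hilbert–Schmidt operators.

A *solution* is a progressively measurable process $X$ of positive trace-class operators, on some filtered probability space carrying such a $W$, with two properties. First, $\int_0^t\|X_s\|\,ds<\infty$ a.s. for all $t$. Second, the integrated form of (4) holds for $\langle X_tg,h\rangle$ whenever $g,h\in D(A)$.

We assume $\int_0^t\|\sqrt Q\,S_s\|_{HS}^2\,ds<\infty$ for all $t$. This holds if $Q$ is of trace class, and it is used only for the construction in case (ii) below.

The following was known.

* For $H=\mathbb R^d$, the condition $b\ge(d-1)Q$ characterizes the existence of the affine process on the *whole* cone. It gives a continuous weak solution from every $x$ [CFMT].
* Individual initial values were characterized in [GMM] for $H=\mathbb R^d$, $A=0$, $Q=I$ and $b=\alpha I$.
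* Cox, Cuchiero and Khedher [CCK] settled the case $\dim H=\infty$, $b=\alpha Q$, when $Q$ is injective and $S_t$ is injective for some $t>0$.

Two open problems are posed in [CCK, §1.1]. Can a non-integer $\alpha$ occur for injective $Q$ and some unbounded $A$? For non-injective $Q$, which non-integer $\alpha$ and which $x$ admit a solution, and what is the role of $A$? The second was open even in finite dimension.

**Theorem 3.** *Let $E$ be the closed linear span of $\bigcup_{t\ge0}S_t^*(\operatorname{ran}Q+\operatorname{ran}b)$, and let $n=\dim(E+\operatorname{ran}x)\le\infty$. Then (4) has a solution if and only if at least one of the following holds:*

*(i) $n<\infty$ and $b\ge(n-1)Q$;*

*(ii) $b=kQ$ for an integer $k\ge\operatorname{rank}x$.*

*In case (i) there is a solution with trace-norm continuous paths.*

In particular, for $b=\alpha Q$ with $\alpha\notin\{0,1,2,\dots\}$, a solution exists exactly when $n\le\alpha+1$. This answers the second problem. If $\operatorname{rank}Q=\infty$, then $n=\infty$, so the first problem has a negative answer.

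### 1.4 Sources of the methods

The splitting into rank-one scales, and the construction of a rank-one step for real matrices, are due to Ahdida and Alfonsi [AA], who used them for simulation when $2p\ge d-1$. Exponential tilting was used for the existence problem in [M1]. Expected determinants and related polynomials were used in [PR, GMM, M3], and Itô's formula for determinants in [B, CFMT, CCK].

The main new point in Theorem 2 is that existence of the final law forces existence at every intermediate step (Lemma 6). This is combined with an exact count of ranks (Lemma 7). The proof of Theorem 3, in Section 5, is independent of Sections 2–4.

## 2. Preliminaries on the cone

We use the following standard facts from [FK, Chs. III, IV and §VI.3]. Write $[k]=\{1,\dots,k\}$.

**Automorphisms.** Each $g\in G$ preserves rank and satisfies
$$g^*\in G,\qquad (gx)^{-1}=(g^*)^{-1}x^{-1},\qquad \det(gx)=(\operatorname{Det}g)^{d/\dim V}\det x.$$
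Hence $\Delta_{g\sigma}(u)=\Delta_\sigma(g^*u)$ and $\langle g\omega,\psi_{g\sigma}(u)\rangle=\langle\omega,\psi_\sigma(g^*u)\rangle$. So in Theorem 2 we may, and do, assume $\sigma_k=c_k$.

**Principal minors.** For $I\subset[d]$ let $V_I$ be the Peirce 1-space of $\sum_{i\in I}c_i$. For nonempty $I$ it is a simple algebra of rank $|I|$ whose off-diagonal Peirce spaces have dimension $a$. Let $x_I$ be the orthogonal projection of $x$ onto $V_I$, and let $D_I(x)$ be its determinant in $V_I$. Put $D_\emptyset=1$. If $x\in K$, then $x_I\in K$ and $D_I(x)\ge0$.

**Frobenius transformations.** Fix $c=c_k$. The Peirce decomposition is $V=\mathbb Rc\oplus V_{1/2}\oplus V_0$, where $V_0=V_{[d]\setminus k}$. Write $x_0$ for the $V_0$-component of $x$, and put $q(z)=(z^2)_0$ for $z\in V_{1/2}$. There are unipotent maps $\tau(z)\in G$, $z\in V_{1/2}$, such that
$$\tau(z+z')=\tau(z)\tau(z'),\qquad\tau(z)c=c+z+q(z),\qquad\tau(z)|_{V_0}=\mathrm{id},\qquad\tau(z)^*c=c.$$
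The elements of $\Omega$ are exactly those of the form
$$u=\tau(z)(\lambda c+y),\qquad\lambda>0,\quad z\in V_{1/2},\quad y\text{ in the open cone of }V_0.\tag{5}$$

Associate with $x\in V$ the quadratic function
$$f_x(z)=\langle x,\tau(z)c\rangle=\langle x,c\rangle+\langle x,z\rangle+\langle x_0,z^2\rangle,\qquad z\in V_{1/2}.$$
The pair $(x_0,f_x)$ determines $x$. For given $x_0$, the constant and linear parts of $f_x$ are arbitrary. For $u$ as in (5),
$$\langle x,u\rangle=\lambda f_x(z)+\langle x_0,y\rangle.\tag{6}$$

**Lemma 4.**

*(a) We have $x\in K$ if and only if $x_0\in K$ and $f_x\ge0$. In that case the quadratic part of $f_x$ has rank $a\operatorname{rank}x_0$.*

*(b) For $x\in K$ put $\eta=\min f_x$. Then $x-\eta c\in K$, and*
$$\det x=\eta\,D_{[d]\setminus k}(x),\qquad\operatorname{rank}x=\operatorname{rank}x_0+\mathbf 1_{\{\eta>0\}}.$$

*(c) If $u=\lambda c+w+u_0\in\Omega$ with $w\in V_{1/2}$, and $t\ge0$, then*
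$$\Delta_{tc}(u)=1+t\lambda,\qquad\psi_{tc}(u)=u_0+\frac{\lambda c+w-t\,q(w)}{1+t\lambda}.$$
*In the coordinates (5), $\psi_{tc}$ replaces $\lambda$ by $\lambda/(1+t\lambda)$ and fixes $z$ and $y$.*

*Proof.* (a) The first claim follows from (6) and self-duality. For the second, write $x_0=\sum\lambda_jc_j'$ in a Jordan frame of $V_0$. Multiplication by $x_0$ acts as $\lambda_j/2$ on the $a$-dimensional Peirce space of the pair $(c,c_j')$. These spaces decompose $V_{1/2}$, and $\langle x_0,z^2\rangle=\langle x_0z,z\rangle$.

(b) The first claim follows from (a). Let $z$ minimize $f_x$ and put $x'=\tau(z)^*x$. Then $x'_0=x_0$ and $f_{x'}(w)=f_x(z+w)=\eta+\langle x_0,w^2\rangle$. Hence $x'=\eta c+x_0$. The map $\tau(z)^*$ preserves determinant and rank.

(c) For $u$ as in (5), $u^{-1}+tc=(\tau(z)^*)^{-1}\big((\lambda^{-1}+t)c+y^{-1}\big)$. Take determinants and inverses, and use $w=\lambda z$ and $u_0=y+\lambda q(z)$. ∎

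The lemma also applies in $V_I$ for $k\in I$. There $f_{x_I}$ is the restriction of $f_x$ to $V_{1/2}\cap V_I$. Thus, for $x\in K$, $k\in I$ and $t\ge0$,
$$D_I(x)=D_{I\setminus k}(x)\min_{V_{1/2}\cap V_I}f_x,\qquad D_I(x+tc_k)=D_I(x)+tD_{I\setminus k}(x).\tag{7}$$
In particular, the family $\{I:D_I(x)>0\}$ is closed under taking subsets. Iterating (7) gives
$$\det\Big(x+\sum_i t_ic_i\Big)=\sum_ID_I(x)\prod_{i\notin I}t_i.$$
The order of vanishing of $\det(y+te)$ at $t=0$ is $d-\operatorname{rank}y$. It follows that, for $x\in K$ and $0\le k\le d$,
$$\operatorname{rank}(x+c_1+\dots+c_k)=k+\max\{|T|:\ D_T(x)>0,\ T\cap[k]=\emptyset\}.\tag{8}$$
The case $k=0$, applied in $V_I$, shows that $\operatorname{rank}x_I$ is the largest size of a set $T\subset I$ with $D_T(x)>0$.

## 3. Adding and removing a rank-one scale

**Lemma 5.** *Let $\mu$ be a probability measure on $K$ with Laplace transform $L_\mu$, and suppose all $M(I)=\int D_I\,d\mu$ are finite. Fix $c=c_k$ and $p\in\mathbb R$. Put*
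$$\rho=\max\{|I|:k\notin I,\ M(I)>0\},\qquad \Lambda_t(u)=\Delta_{tc}(u)^{-p}L_\mu(\psi_{tc}(u))\quad(t>0).$$

*(a) If $p\ge\gamma\rho$, then $\Lambda_t$ is the Laplace transform of a probability measure $\nu_t$ on $K$. The component $x_0$ has the same law under $\nu_t$ as under $\mu$.*

*(b) For any real $p$, if such a measure $\nu_t$ exists, then*
$$\int D_I\,d\nu_t=M(I)+\mathbf 1_{\{k\in I\}}\,t\,\big(p-\gamma(|I|-1)\big)M(I\setminus k).\tag{9}$$

*(c) If $\nu_t$ exists for all $t>0$, then $p\ge\gamma\rho$.*

*Proof.* (a) First let $\mu=\delta_x$, so that $\rho=\operatorname{rank}x_0$. By Lemma 4(a),
$$f_x(z)=\eta+|m+Bz|^2$$
for some $\eta\ge0$, some $m\in\mathbb R^{a\rho}$ and a surjective linear map $B:V_{1/2}\to\mathbb R^{a\rho}$.

Take independent random variables $Z\sim\mathcal N(0,\frac t2I_{a\rho})$ and $\xi\ge0$, where
$$\mathbb Ee^{-\lambda\xi}=(1+t\lambda)^{-(p-\gamma\rho)}e^{-\lambda\eta/(1+t\lambda)}.$$
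Such a $\xi$ exists as a Poisson mixture of gamma variables, and $\mathbb E\xi=\eta+t(p-\gamma\rho)$. Define $X\in K$ by
$$X_0=x_0,\qquad f_X(z)=\xi+|m+Z+Bz|^2.$$
For $u$ as in (5), formula (6), the Gaussian integral and Lemma 4(c) give
$$\mathbb Ee^{-\langle u,X\rangle}=(1+t\lambda)^{-p}\exp\Big(-\frac{\lambda f_x(z)}{1+t\lambda}-\langle x_0,y\rangle\Big)=\Lambda_t(u).$$

For general $\mu$ we have $\operatorname{rank}x_0\le\rho$ for $\mu$-a.e. $x$, and we mix these laws over $x$. They depend weakly continuously on $x$, as their transforms show.

(b) Consider first the construction in (a) with $\mu=\delta_x$. If $k\notin I$, then $X_I=x_I$. If $k\in I$ and $D_{I\setminus k}(x)=0$, both sides of (9) vanish by (7).

In the remaining case $B$ is injective on $U=V_{1/2}\cap V_I$, which has dimension $a(|I|-1)$. Let $\Pi$ be the orthogonal projection of $\mathbb R^{a\rho}$ onto $(BU)^\perp$. Then $\min_Uf_X=\xi+|\Pi(m+Z)|^2$, whose mean is
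$$\eta+t(p-\gamma\rho)+|\Pi m|^2+t\gamma(\rho-|I|+1)=\min_Uf_x+t\big(p-\gamma(|I|-1)\big).$$
Now (7) gives (9). By mixing, (9) holds for every $\mu$ when $p\ge\gamma\rho$.

Suppose finally that $p<\gamma\rho$ and $X\sim\nu_t$. Let $\zeta$ be an independent gamma variable with shape $\gamma\rho-p$ and scale $t$. Then $X+\zeta c$ has the transform $\Lambda_t$ with $p$ replaced by $\gamma\rho$, so (9) holds for it with that parameter. Adding $\zeta c$ does not change $D_I$ if $k\notin I$, and adds $\zeta D_{I\setminus k}(X)$ if $k\in I$. Subtracting the mean of this term proves (9) for $X$.

(c) Choose $T\not\ni k$ with $|T|=\rho$ and $M(T)>0$. Apply (9) to $I=T\cup\{k\}$ and let $t\to\infty$. The left side is nonnegative. ∎

Let $L_k$ be the function (1) formed with $c_1,\dots,c_k$ and $p_1,\dots,p_k$, and let $L_0(u)=e^{-\langle\omega,u\rangle}$. The definitions give $\psi_{\sigma+\sigma'}=\psi_\sigma\circ\psi_{\sigma'}$ and $\Delta_{\sigma+\sigma'}(u)=\Delta_{\sigma'}(u)\Delta_\sigma(\psi_{\sigma'}(u))$. Therefore
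$$L_k(u)=\Delta_{c_k}(u)^{-p_k}L_{k-1}(\psi_{c_k}(u)).\tag{10}$$
By Lemma 4(c), $L_k(u)\to1$ as $u\to0$. Write $\mu_k$ for the probability measure on $K$ with transform $L_k$, if there is one.

**Lemma 6.** *If $\mu_k$ exists, then $\mu_{k-1}$ exists. Moreover, for every $s>0$ the function*
$$\Lambda_s(u)=\Delta_{sc_k}(u)^{-p_k}L_{k-1}(\psi_{sc_k}(u))$$
*is the Laplace transform of a probability measure on $K$.*

*Proof.* Put $c=c_k$. Let $h_s\in G$ be the quadratic representation of $e+(s-1)c$. It is self-adjoint and acts as $s^2$, $s$, $1$ on $\mathbb Rc$, $V_{1/2}$, $V_0$ respectively. For $s\ge1$, substitution in Lemma 4(c) gives
$$\Delta_c\big(h_su+(s-1)c\big)=s\,\Delta_{sc}(u),\qquad\psi_c\big(h_su+(s-1)c\big)=\psi_{sc}(u)+(1-s^{-1})c.$$

For $j<k$, the element $c$ lies in the Peirce 0-space of $c_j$. So for $\kappa\ge0$ the same lemma gives $\psi_{c_j}(v+\kappa c)=\psi_{c_j}(v)+\kappa c$ and $\Delta_{c_j}(v+\kappa c)=\Delta_{c_j}(v)$. By (10),
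$$L_{k-1}(v+\kappa c)=e^{-\kappa\langle\omega,c\rangle}L_{k-1}(v).$$
Combining these identities, we obtain for $v\in\Omega$ and $s\ge1$
$$\int e^{-\langle v,x\rangle-(s-1)\langle c,x\rangle}\mu_k(dx)=s^{-p_k}e^{-(1-1/s)\langle\omega,c\rangle}\Lambda_s(h_s^{-1}v).\tag{11}$$

Fix $v$. As a function of $s$, the left side is the Laplace transform of a positive measure on $[0,\infty)$. The right side is real analytic on $(0,\infty)$. By Landau's theorem, a finite abscissa of convergence of such a transform is a singular point [W, Ch. II, Theorem 5b]. Hence the integral converges, and (11) holds, for all $s>0$.

Now put $v=h_su$ in (11). This shows that $\Lambda_s$ is the Laplace transform of a positive multiple of the image of $e^{-(s-1)\langle c,x\rangle}\mu_k(dx)$ under $h_s$. Letting $u\to0$ shows that this measure has mass one.

Finally, $\Lambda_s\to L_{k-1}$ on $\Omega$ as $s\downarrow0$, and $L_{k-1}(u)\to1$ as $u\to0$. The continuity theorem for Laplace transforms gives $\mu_{k-1}$. ∎

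## 4. Proofs of Theorems 1 and 2

When the measures concerned exist, put
$$\mathcal I_k=\Big\{I:\int D_I\,d\mu_k>0\Big\},\qquad\rho_k=\max\{|I|:I\in\mathcal I_{k-1},\ k\notin I\}.$$
All these integrals are finite, by Lemma 6, (9) and induction. Lemmas 5 and 6 together with (10) give
$$\mu_k\text{ exists}\iff\mu_{k-1}\text{ exists and }p_k\ge\gamma\rho_k.\tag{12}$$
When this holds, both terms on the right of (9) are nonnegative. Hence
$$\mathcal I_k=\mathcal I_{k-1}\cup\{I\cup\{k\}:\ I\in\mathcal I_{k-1},\ k\notin I,\ \gamma|I|<p_k\}.\tag{13}$$

For the moment *define* $N_k$ as the largest size of a member of $\mathcal I_k$. By (8), this is the largest rank on $\operatorname{supp}\mu_k$. In particular $N_0=\operatorname{rank}\omega$.

**Lemma 7.** *If $\mu_{k-1}$ exists, then $\rho_k=\min(N_{k-1},n_k-1)$. If $\mu_k$ exists, then $N_k$ satisfies (2).*

*Proof.* Call $T$ a *$k$-tail* if $T\in\mathcal I_0$ and $T\cap[k]=\emptyset$. By (8), the largest $k$-tails have size $n_k-k$. By (13) and closure under subsets, $I\setminus[k]$ is a $k$-tail whenever $I\in\mathcal I_j$ with $j\le k$. So for such $I$,
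$$|I|\le n_k,\qquad\text{and}\qquad|I|\le n_k-1\ \text{ unless }[k]\subset I.\tag{14}$$

We prove the lemma by induction, together with the following statement for each $k$ such that $\mu_k$ exists.

> $(*_k)$ For every $k$-tail $T$ there is $I\in\mathcal I_k$ with $I\subset T\cup[k]$ and $|I|\ge\min(N_k,\,k+|T|)$.

For $k=0$ take $I=T$. Now assume $(*_{k-1})$. Every $k$-tail is a $(k-1)$-tail. Applying $(*_{k-1})$ to a largest $k$-tail gives $\rho_k\ge\min(N_{k-1},n_k-1)$. The reverse inequality follows from (14).

Suppose now that $\mu_k$ exists. If $N_{k-1}=n_k$, then $N_k=n_k$ by (13) and (14). Otherwise $\rho_k=N_{k-1}<n_k$, and (13) gives
$$N_k=N_{k-1}+\mathbf 1_{\{p_k>\gamma N_{k-1}\}}.$$
This proves (2). It remains to prove $(*_k)$. Let $T$ be a $k$-tail.

*Case $N_k=n_k$.* Choose $x\in\operatorname{supp}\mu_k$ of rank $n_k$. By Lemma 5(a), $x_T=\omega_T$, so $D_T(x)>0$. For each $i\le k$, (14) shows that $\operatorname{rank}x_{[d]\setminus i}<n_k$. By Lemma 4(b), $x-\eta_ic_i\in K$ for some $\eta_i>0$. Then (7) gives
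$$D_{I\cup\{i\}}(x)\ge\eta_iD_I(x)\qquad\text{whenever }i\notin I.$$
Adding the indices $1,\dots,k$ one at a time, we get $T\cup[k]\in\mathcal I_k$.

*Case $N_k<n_k$.* Here $\rho_k=N_{k-1}$, so $p_k\ge\gamma N_{k-1}$. Let $I$ be the set supplied by $(*_{k-1})$ for $T$. Note that $k\notin I$. If $|I|\ge N_k$, then $I$ itself works.

If $|I|<N_k$, then $\gamma|I|<p_k$. Indeed, either $N_k=N_{k-1}$, or $N_k=N_{k-1}+1$ and $p_k>\gamma N_{k-1}$. So $I\cup\{k\}\in\mathcal I_k$ by (13). Its size is at least
$$\min(N_{k-1}+1,\,k+|T|)\ge\min(N_k,\,k+|T|).\qquad∎$$

**Proof of Theorem 2.** Combine (12) and Lemma 7, by induction on $k$. ∎

**Proof of Theorem 1.** Apply Theorem 2 with $r=\operatorname{rank}\sigma$ and all $p_k=p=\gamma s$. We have $n_0=N_0$, $n_r=n$ and $n_{k-1}\le n_k\le n_{k-1}+1$. The sequence $N_k$ is nondecreasing.

If $s\ge n-1$, then (3) holds. If $s$ is an integer with $s\ge N_0$, then (2) gives $N_k\le s$ for all $k$, and again (3) holds.

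Conversely, assume (3) and $s<n-1$. The condition for $k=r$ gives
$$N_{r-1}\le s<n-1\le n_{r-1}.$$
If $s>N_{r-1}$, then all indicators in (2) equal one, so $N_k=n_k$ for all $k$. This contradicts $N_{r-1}<n_{r-1}$. Hence $s=N_{r-1}$, which is an integer at least $\operatorname{rank}\omega$. ∎

## 5. Proof of Theorem 3

### 5.1 Sufficiency

In both cases we construct $X=CC^*$, with $C_t:\mathbb R^m\to H$, having the drift in (4) and the martingale part $C\,dW'\sqrt Q+\sqrt Q\,dW'^*C^*$. Here $W'$ is a cylindrical Brownian motion on the Hilbert–Schmidt operators $H\to\mathbb R^m$.

This suffices, as in [B, CCK]. Take the polar decomposition $C=\sqrt X\,O$ and an independent cylindrical Brownian motion $W''$. Then $dW=O\,dW'+(I-OO^*)\,dW''$ defines a cylindrical Brownian motion with $\sqrt X\,dW=C\,dW'$.

*Case (ii)* is the construction of [B] and [CCK, Theorem 2.1]. Write $x=C_0C_0^*$ with $m=k$, and let
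$$C_t=S_t^*C_0+\int_0^tS_{t-s}^*\sqrt Q\,dW_s'^*.$$
Itô's product rule for $\langle C_t^*g,C_t^*h\rangle$, with $g,h\in D(A)$, gives the claim. For $k=0$ take $X=0$.

*Case (i).* Put $U=E+\operatorname{ran}x\cong\mathbb R^n$, and regard $b,Q,x$ as operators on $U$. The space $E$ is finite-dimensional and $S^*$-invariant, so $S_t^*|_E=e^{tB}$ for some operator $B$ on $E$. Extend $B$ by zero on $U\ominus E$. Since $b\ge(n-1)Q$, [CFMT] gives a continuous positive semidefinite weak solution on $U$ of
$$dZ=(b+BZ+ZB^*)\,dt+\sqrt Z\,dW'\sqrt Q+\sqrt Q\,dW'^*\sqrt Z,\qquad Z_0=x.$$
Extend $W'$ to $U^\perp$ by independent noise. Put
$$R_t=S_t^*e^{-tB}:U\to H,\qquad X_t=R_tZ_tR_t^*.$$
Since $R_t$ is the identity on $E$, we have $R_tbR_t^*=b$ and $\sqrt QR_t^*=\sqrt Q$. For $g\in D(A)$,
$$\tfrac d{dt}R_t^*g=-B^*R_t^*g+R_t^*Ag.$$
In the product rule for $\langle Z_tR_t^*g,R_t^*h\rangle$, the terms containing $B$ therefore cancel. So $X$ has the required form with $C_t=R_t\sqrt{Z_t}$. It is continuous in trace norm.

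### 5.2 Finite-dimensional compressions

A *Wishart semimartingale with coefficients $(b_s,Q_s)$* is a continuous positive semidefinite $m\times m$ semimartingale $Y$ with drift $b_s\,ds$ and brackets
$$d[Y_{ij},Y_{kl}]=(Y_{ik}Q_{jl}+Y_{il}Q_{jk}+Y_{jk}Q_{il}+Y_{jl}Q_{ik})_s\,ds,\tag{15}$$
where $b_s$ and $Q_s$ are deterministic and continuous.

Suppose the initial value is bounded. By the Burkholder–Davis–Gundy and Gronwall inequalities, every moment of $\sup_s\|Y_s\|$ is then bounded in terms of the length of the time interval and bounds on the coefficients and the initial value. Itô's formula gives Bru's identity
$$d\det Y_s=\operatorname{tr}\big[(b_s-(m-1)Q_s)\operatorname{adj}Y_s\big]\,ds+d(\text{martingale}).\tag{16}$$
For $Q_s=I$, the second-order term $-(m-1)\operatorname{tr}\operatorname{adj}Y$ is computed in [B] and [GMM, §2]. This is a polynomial identity, and the general case follows from it by congruence and continuity.

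From now on let $X$ solve (4). Fix $t>0$ and a linear map $J:\mathbb R^m\to H$. Put $J_s=S_{t-s}J$ and
$$Y_s=J_s^*X_sJ_s,\qquad0\le s\le t.\tag{17}$$
A modification of $Y$ is a Wishart semimartingale with coefficients $(J_s^*bJ_s,\,J_s^*QJ_s)$.

To see this, suppose first that $\operatorname{ran}J\subset D(A^2)$. Then $s\mapsto J_s$ is $C^1$ in the graph norm of $A$. The product rule applies, by polynomial approximation in that $C^1$ norm, and the terms containing $A$ cancel. A general $J$ is a limit of such maps. In both approximations the integrals converge in probability because $\int_0^t\|X_s\|\,ds<\infty$.

### 5.3 The rank bounds the drift from below

**Lemma 8.** *Let $j\ge0$. If $\mathbb P(\operatorname{rank}X_{t_0}\ge j+1)>0$ for some $t_0\ge0$, then $b\ge jQ$.*

*Proof.* We use induction on $j$, so for $j\ge1$ we may assume $b\ge(j-1)Q$. Suppose that $c=b-jQ$ is not positive semidefinite. Since $Q\ne0$, there is $v$ with $\langle cv,v\rangle<0<\langle Qv,v\rangle$.

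*Step 1: choice of a compression.* By separability there is $J':\mathbb R^{j+1}\to H$ with $\mathbb P(\det J'^*X_{t_0}J'>0)>0$. Let $J''$ have first column $v$, and put $J=J''+\varepsilon J'$. On that event $\det J^*X_{t_0}J$ is a nonzero polynomial in $\varepsilon$. By Fubini's theorem, $\mathbb P(\det J^*X_{t_0}J>0)>0$ for almost every $\varepsilon$.

Choose such an $\varepsilon$ small, and then choose $t>t_0$ close to $t_0$. Form $Y$ as in (17), with coefficients $(b_s,Q_s)$, and put $c_s=J_s^*cJ_s$. There are $\delta,\kappa>0$ such that
$$(c_s)_{11}\le-\delta,\qquad q_s:=(Q_s)_{11}\ge\delta\qquad(t_0\le s\le t),$$
and the event $\mathcal B=\{\kappa^{-1}I\le Y_{t_0}\le\kappa I\}$ has positive probability.

*Step 2: tilting towards the boundary.* For $\lambda>0$ put
$$\ell_s=\Big(\lambda^{-1}+2\int_s^tq_u\,du\Big)^{-1},\qquad\text{so that}\quad \ell_s'=2q_s\ell_s^2,\quad\ell_t=\lambda.$$
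Below, $C$ denotes constants independent of $\lambda$. Note that $\ell_{t_0}\le C$. By Itô's formula,
$$Z_s=\exp\Big(-\ell_s(Y_s)_{11}+\int_{t_0}^s\ell_u(b_u)_{11}\,du\Big)$$
is a bounded martingale on $[t_0,t]$. Define $d\mathbb P^\lambda=(Z_t/Z_{t_0})\,d\mathbb P(\,\cdot\mid\mathcal B)$.

Let $P=e_1e_1^\top$. By Girsanov's theorem and (15), the drift of $Y$ under $\mathbb P^\lambda$ is
$$b_s-2\ell_s(Q_sPY_s+Y_sPQ_s).$$
The new term adds $-4\ell_sq_s\det Y_s$ to the drift in (16). Since $(\ell^2)'=4q\ell^3$, we obtain
$$0\le\lambda^2\,\mathbb E^\lambda\det Y_t=\ell_{t_0}^2\,\mathbb E^\lambda\det Y_{t_0}+\int_{t_0}^t\ell_s^2\,\mathbb E^\lambda\operatorname{tr}(c_s\operatorname{adj}Y_s)\,ds.\tag{18}$$

*Step 3: uniform estimates.* Fix $s\in[t_0,t]$. For $t_0\le u\le s$ put
$$\Phi_u=I-2\ell_u\Big(\int_u^sQ_{u'}\,du'\Big)P.$$
Direct calculation gives
$$\Phi_u'=2\ell_u\Phi_uQ_uP,\qquad\Phi_s=I,\qquad e_1^\top\Phi_u=(\ell_u/\ell_s)\,e_1^\top.$$
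Also $\|\Phi_u\|\le C$, because $2\ell_u(s-u)\le1/\delta$. Under $\mathbb P^\lambda$, the process $\tilde Y_u=\Phi_uY_u\Phi_u^\top$ is therefore a Wishart semimartingale with uniformly bounded coefficients $(\Phi_ub_u\Phi_u^\top,\Phi_uQ_u\Phi_u^\top)$. Its terminal value is $\tilde Y_s=Y_s$. This has three consequences.

1. Each moment of $\|Y_s\|$ under $\mathbb P^\lambda$ is bounded uniformly in $s$ and $\lambda$.
2. Since $\int_{t_0}^s\ell_u^2\,du\le\ell_s/(2\delta)$,
$$\mathbb E^\lambda(Y_s)_{11}\le C\ell_s^{-2}\Big(\ell_{t_0}^2+\int_{t_0}^s\ell_u^2\,du\Big)\le C/\ell_s.$$
3. We have $\mathbb E^\lambda(\operatorname{adj}Y_s)_{11}\ge\kappa^{-j}$.

The third claim is trivial for $j=0$. For $j\ge1$, the inequality $b\ge(j-1)Q$ and (16) show that the lower right $j\times j$ minor of $\tilde Y$ is a submartingale. Its initial value is at least $\kappa^{-j}$, because the last $j$ rows of $\Phi_{t_0}$ have the form $(\,*\mid I_j)$.

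*Step 4: contradiction.* Every entry of $\operatorname{adj}Y$ other than the $(1,1)$ entry is, up to sign, a minor involving the first row or the first column. It is therefore bounded in absolute value by $CY_{11}^{1/2}\|Y\|^{j-1/2}$. The three estimates and the Cauchy–Schwarz inequality give
$$\ell_s^2\,\mathbb E^\lambda\operatorname{tr}(c_s\operatorname{adj}Y_s)\le-\delta\kappa^{-j}\ell_s^2+C\ell_s^{3/2}\le-\tfrac12\delta\kappa^{-j}\ell_s^2+C.$$
But $\int_{t_0}^t\ell_s^2\,ds\ge(\lambda-\ell_{t_0})/(2\max q)$, which tends to infinity with $\lambda$. This contradicts (18). ∎

### 5.4 Necessity

Fix $\tau>0$. Let $k$ be the largest rank that $X_t$ takes with positive probability for some $t\in[0,\tau)$. It is finite by Lemma 8, because $b$ is bounded and $Q\ne0$. Clearly $k\ge\operatorname{rank}x$. Put $c=b-kQ$.

For $v\in H$ and $\theta\in\mathbb R$ let $g_{v,\theta}=\exp(\theta T_v)$, where $T_vh=\langle Qv,h\rangle v$.

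**Lemma 9.** *For each $t\in[0,\tau)$, almost surely on $\{\operatorname{rank}X_t=k\}$,*
$$\langle c\,g_{v,\theta}w,\;g_{v,\theta}w\rangle=0\qquad\text{for all }w\in\ker X_t,\ v\in H,\ \theta\in\mathbb R.$$

*Proof.* For $J:\mathbb R^{k+1}\to H$ put
$$F_J(y)=\operatorname{tr}\big[J^*cJ\operatorname{adj}(J^*yJ)\big].$$
For $0<t<\tau$, the process (17) has $\det Y\equiv0$. So the continuous drift in (16) vanishes. Evaluating it at $s=t$ gives $F_J(X_t)=0$ a.s.

Let $\mathcal P$ be the algebra generated by the functions $y\mapsto\langle yg,h\rangle$ with $g,h\in D(A)$. For $v\in D(A)$, the derivation
$$\partial_vF(y)=\frac d{d\theta}F(g_{v,\theta}^*\,y\,g_{v,\theta})\Big|_{\theta=0}$$
maps $\mathcal P$ into itself. For $F\in\mathcal P$, the process $F(X)$ has a continuous semimartingale version, and (4) gives
$$d[F(X),\langle Xv,v\rangle]=2\,\partial_vF(X)\,dt.$$
Hence, if $F(X)$ vanishes on $(0,\tau)$, then both $F(X)$ and $\partial_vF(X)$ vanish on $[0,\tau)$.

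Apply this repeatedly to $F_J$ with $\operatorname{ran}J\subset D(A)$. All Taylor coefficients of the entire function
$$\theta\mapsto F_J(g_{v,\theta}^*X_tg_{v,\theta})$$
vanish a.s. By separability and continuity, almost surely this function is zero for all $J$ and all $v\in H$ simultaneously.

If $X_t$ has rank $k$, then so has $y=g_{v,-\theta}^*X_tg_{v,-\theta}$, and $w'=g_{v,\theta}w$ lies in $\ker y$. Let the columns of $J$ be $w'$ and a basis of $\operatorname{ran}y$. Then $F_J(y)$ is a positive multiple of $\langle cw',w'\rangle$. ∎

**Case A.** *For some $t<\tau$, with positive probability, $\operatorname{rank}X_t=k$ and $\operatorname{ran}Q\not\subset\operatorname{ran}X_t$.*

Choose such a realization for which Lemma 9 holds, and choose $w\in\ker X_t$ with $Qw\ne0$. If $\langle Qw,v\rangle\ne0$, then $g_{v,\theta}w$ runs through a nontrivial interval of the line $w+\mathbb Rv$. So the polynomial $s\mapsto\langle c(w+sv),w+sv\rangle$ vanishes identically, and $\langle cv,v\rangle=0$. Such vectors $v$ are dense. Hence $c=0$, and (ii) holds.

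**Case B.** *For every $t<\tau$, almost surely on $\{\operatorname{rank}X_t=k\}$, we have $\operatorname{ran}Q\subset\operatorname{ran}X_t$.*

Then $k\ge1$, and Lemma 8 gives $b\ge(k-1)Q\ge0$. We claim that
$$\dim(E+S_t^*\operatorname{ran}x)\le k\qquad\text{for some }t<\tau.\tag{19}$$

On $\{\operatorname{rank}X_t=k\}$, every $w\in\ker X_t$ satisfies $Qw=0$. Lemma 9 with $\theta=0$ then gives $\langle bw,w\rangle=0$, so $bw=0$. Thus the space $E_0=\operatorname{ran}Q+\operatorname{ran}b$ is contained in $\operatorname{ran}X_t$, a.s. on this event. In particular $E_0$ is finite-dimensional.

Let $w$ belong to a fixed basis of $E_0$, and let $J:\mathbb R^k\to w^\perp$ be linear. Then $\det J^*X_tJ=0$ a.s. for every $t<\tau$. Indeed, either $\operatorname{rank}X_t<k$, or $J^*$ annihilates the nonzero vector $w\in\operatorname{ran}X_t$.

Choose $t_0<\tau$ with $\mathbb P(\operatorname{rank}X_{t_0}=k)>0$. By (16) and $b\ge(k-1)Q$, the determinant of the process (17) is a nonnegative submartingale. Its terminal value is zero. Therefore, almost surely,
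$$\det\big(J^*S_s^*X_{t_0}S_sJ\big)=0\qquad(0\le s<\tau-t_0).\tag{20}$$
For $h\in E^\perp$ we have $QS_sh=bS_sh=0$ for all $s$. So (17) with $m=1$ gives, almost surely,
$$\langle X_{t_0}h,h\rangle=\langle xS_{t_0}h,S_{t_0}h\rangle\qquad(h\in E^\perp).\tag{21}$$
By separability and continuity, we can fix a realization $y$ of $X_{t_0}$ of rank $k$ for which (20) and (21) hold for all $w,J,s,h$ simultaneously.

Let $F=\operatorname{ran}y$. The adjoint semigroup is strongly continuous, so there is $0<\delta<\tau-t_0$ such that $S_s^*$ is injective on $F$ for $s\le\delta$. For these $s$, the operator $S_s^*yS_s$ has rank $k$ and range $S_s^*F$. If $w\notin S_s^*F$, its compression to $w^\perp$ would still have rank $k$, contrary to (20). Hence $E_0\subset S_s^*F$ for $0\le s\le\delta$. It follows that
$$S_s^*E_0\subset S_s^*S_{\delta-s}^*F=S_\delta^*F\qquad(0\le s\le\delta).$$

The spaces $E_\varepsilon=\operatorname{span}\bigcup_{s\le\varepsilon}S_s^*E_0$, for $0<\varepsilon\le\delta$, are thus finite-dimensional and increasing in $\varepsilon$. So they coincide for all small $\varepsilon>0$. Since $S_s^*E_\varepsilon\subset E_{2\varepsilon}$ for $s\le\varepsilon$, this common space is invariant under the whole adjoint semigroup. It therefore equals $E$, and $E\subset S_\delta^*F$.

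Now let $h\perp S_\delta^*F$. Then $h\in E^\perp$, and so $S_\delta h\in E^\perp\cap\ker y$. By (21), $xS_{t_0+\delta}h=0$. Consequently
$$E+S_{t_0+\delta}^*\operatorname{ran}x\subset S_\delta^*F,$$
which proves (19).

**Conclusion.** Suppose (ii) fails. Then Case B holds for every $\tau>0$. In particular $U=E+\operatorname{ran}x$ is finite-dimensional. Choose $\tau$ so small that $S_t^*$ is injective on $U$ for all $t<\tau$. Since $S_t^*U\subset E+S_t^*\operatorname{ran}x$, (19) gives $n\le k$. Hence $b\ge(k-1)Q\ge(n-1)Q$, which is (i). ∎
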